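# Stable gap solitons in every bandgap of a sampled Bragg grating

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Kerr fiber Bragg grating whose reflectivity is concentrated in a periodic array of short segments. This superlattice has infinitely many bandgaps of equal width. For segments of strength $\kappa\ge2\pi$, we prove that each gap is filled with symmetric single-humped solitons, and that these are linearly stable on more than 99.6% of the gap. This holds at positive and negative frequencies, and in the lower half of the central gap, where ordinary gap solitons are unstable. Near the upper edge of each gap, a variational construction supplies stable solitons of all small energies. The proofs use an exact reduction of the stability problem to a lattice equation for the energy flux.

---

A fiber Bragg grating (BG) couples right- and left-traveling light and opens a gap in the linear spectrum. With the Kerr nonlinearity, this gap supports gap solitons (GSs), which are known in closed form [1] and have been observed [2]. Computed spectra show that only about the upper half of this family is stable. The rest has an oscillatory instability [3].

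A periodic modulation of the reflectivity, or *superlattice*, adds infinitely many gaps [4]. Yagasaki, Merhasin, Malomed, Wagenknecht and Champneys [5] studied the reflectivity $1-\varepsilon\cos kx$. They found GSs filling the new gaps and reported, on numerical evidence, that the families in the two first side gaps are stable throughout. The lower half of the central gap remained unstable. The existence theory was extended in Ref. [6].

Later simulations [7] were much less favorable. At $k=1$, increasing $\varepsilon$ destabilized the solitons, and no stable ones were found in gaps of order two or higher. Instability is natural here, because a GS binds internal modes in other gaps and these can resonate with the bands [8]. It has therefore been unclear whether any superlattice has the stability envisaged in Ref. [5]. The stability proofs known to us for related Dirac systems require integrability [9] or small amplitude [10]. Ref. [11] gives a recent account.

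In this Letter we prove such stability for a *sampled* grating, in all gaps at once and without a restriction to small amplitude. The closest earlier work on this structure is by Levy and Malomed [12], who proposed a nonlinear waveguide with periodically placed short, strongly reflecting segments and studied its traveling solitons. Our quiescent solitons are mostly concentrated between two adjacent segments, like breathers near the anticontinuum limit [13]. We follow them, however, up to the gap edges and through the overlap of the two branches of continuous spectrum.

The amplitudes $u,v$ of the two waves obey
$$
\begin{aligned}
iu_t+iu_x+W(x)v+\left(|v|^2+\tfrac12|u|^2\right)u&=0,\\
iv_t-iv_x+W(x)u+\left(|u|^2+\tfrac12|v|^2\right)v&=0,
\end{aligned}\tag{1}
$$
which conserve the energy $E=\int(|u|^2+|v|^2)\,dx$. As in Ref. [5], $W$ has mean 1 and period $L=2\pi/k$, but we retain all its harmonics:
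$$
W=1+2\sum_{l\ge1}(-1)^l\cos lkx=L\sum_n\delta\!\left(x-(n+\tfrac12)L\right).
$$
We shift the origin, measure $x,t$ in units of $L$, and measure the fields in units of $L^{-1/2}$. Then $E$ is unchanged and $W=\kappa\sum_n\delta(x-n)$, with $\kappa=2\pi/k$.

Each $\delta$-function is understood as the limit of a short uniform segment. It acts as a lossless mirror,
$$
u_+=u_-\cosh\kappa+iv_-\sinh\kappa,\qquad v_+=v_-\cosh\kappa-iu_-\sinh\kappa,\tag{2}
$$
where $\pm$ denotes values at $x=n\pm0$. The model thus consists of Eqs. (1) with $W=0$ in the *cavities* $n<x<n+1$, joined by (2). We assume $k\le1$, which includes the value $k=1$ used in Refs. [5,7]. Hence
$$\tau\equiv e^{-\kappa}<1/500 .$$

For linear waves of frequency $\omega$, the transfer matrix over one period has trace $2\cosh\kappa\cos\omega$. The gaps are therefore
$$
|\omega-m\pi|<\omega_*\equiv\pi/2-2\arctan\tau,\qquad m\in\mathbb Z .
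$$
The substitution $u\to e^{-im\pi(t-x)}u$, $v\to e^{-im\pi(t+x)}v$ preserves the cavity equations and (2). It carries GSs of gap $0$ to gap $m$, and their linearizations are unitarily equivalent. It suffices to treat $m=0$.

Let $\mathcal L$ generate the equations linearized about a GS, in the frame rotating with it. We call the GS *linearly stable* if the spectrum of $\mathcal L$ in $L^2$ is purely imaginary and, for every $\nu>0$, $\|e^{t\mathcal L}\|\le C_\nu e^{\nu t}$ for $t\ge0$.

**Theorem.** *Let $\kappa\ge2\pi$ and $m\in\mathbb Z$.*

*(i) Every frequency in gap $m$ carries a symmetric, single-humped GS.*

*(ii) For $-\omega_*<\omega-m\pi\le\pi/2-8\tau$, these GSs form a continuous family and are all linearly stable. This interval covers more than $99.6\%$ of the gap.*

*(iii) For every $0<E\le4$, gap $m$ contains a linearly stable GS of energy $E$.*

The percentage follows because the omitted interval is shorter than $6.01\tau$, while $2\omega_*>3.13$.

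To construct the solitons, put $\{u,v\}=e^{-i\omega t}\{U,V\}$, with $V=-U^*$ and $U=re^{i(\psi+\pi/4)}$. In cavity $n$, $r$ is a constant $r_n$, and $\psi'=\omega+\frac32I_n$, where $I_n=r_n^2$. A mirror multiplies $r\cos\psi$ by $\tau$ and $r\sin\psi$ by $1/\tau$. With $\alpha_n=\psi(n-0)$ and $\beta_n=\psi(n+0)$, this gives
$$
\alpha_n=g(\beta_n),\qquad I_n=q(\beta_n)^2I_{n-1},\qquad \alpha_{n+1}-\beta_n=\omega+\tfrac32I_n .\tag{3}
$$
Here $g(\beta)=\arctan(\tau^2\tan\beta)$ is the continuous branch with $g(0)=0$, and
$$q(\beta)=(\tau^{-2}\cos^2\beta+\tau^2\sin^2\beta)^{-1/2}.$$
Note that $g'=q^2$, $\tau\le q\le1/\tau$ and $q\le\tau/|\cos\beta|$. We also define
$$
\gamma(\beta)=-\frac{q'}{q}=-\frac{(1-\tau^4)\tan\beta}{1+\tau^4\tan^2\beta},\qquad
\sigma_n=\frac{\gamma(\beta_n)}{I_n}=-\frac{2\sinh\kappa\,\sin(\alpha_n+\beta_n)}{r_{n-1}r_n}.\tag{4}
$$
The last equality follows from $r_{n-1}r_n\sin(\alpha_n+\beta_n)=I_n\cosh\kappa\sin2\beta_n$. We abbreviate $q(\beta_n)$ and $\gamma(\beta_n)$ to $q_n$ and $\gamma_n$.

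Let $\alpha_*=\arctan\tau$ and $\beta_*=\pi/2-\alpha_*$. Then $g(\beta_*)=\alpha_*$, $\beta_*-\alpha_*=\omega_*$, and $q<1$ on $(-\beta_*,\beta_*)$. For $|\omega|<\omega_*$, this interval contains a unique $\beta_\infty$ with $g(\beta_\infty)-\beta_\infty=\omega$.

The stable manifold of the origin consists of orbits with $\beta_n\to\beta_\infty$ and $r_n\sim p\,q_\infty^n$ as $n\to\infty$, where $q_\infty=q(\beta_\infty)$ and $p>0$. They depend smoothly on $p$ and $\omega$. Replacing $p$ by $q_\infty p$ shifts $n$ by one. The phase at the center of cavity $0$ is
$$c(p)=\alpha_1-\tfrac12\left(\omega+\tfrac32I_0\right),$$
and $c(0+)>-\pi/4$.

Let $p_*$ be the first $p$ at which either $c=-\pi/4$ or $\beta_1=-\beta_*$. For $p<p_*$ and $n\ge1$, the shift property gives $\beta_n>-\beta_*$. Backward induction in (3) gives $\beta_n<\beta_*-\frac32I_n$. Hence $I_0>I_1>\dots$, and $c\ge-\pi/4$ gives
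$$
\tfrac32I_0\le\Delta+2\alpha_1<\pi,\qquad\Delta\equiv\pi/2-\omega .\tag{5}
$$

Suppose that $p_*=\infty$. These bounds then hold for all $n\in\mathbb Z$, so $I_n$ increases to a finite limit $I_{-\infty}$ as $n\to-\infty$. Consequently $q_n\to1$, $\beta_n\to-\beta_*$ and $\omega+\frac32I_{-\infty}=\omega_*$. For large negative $n$, the positive numbers $b_n=\beta_n+\beta_*$ satisfy
$$
b_n\ge g(\beta_{n+1})-g(-\beta_*)\ge q_{n+1}^2b_{n+1}.
$$
Thus $I_nb_n\ge I_{n+1}b_{n+1}$, which contradicts $b_n\to0$. So $p_*$ is finite.

If $\beta_1=-\beta_*$ at $p_*$, then $I_0=I_1$ and $\omega+\frac32I_0=\alpha_2+\beta_*>\omega_*$. This gives $c<-\pi/4$, which is impossible. Hence $c(p_*)=-\pi/4$, so $U(1/2)$ is real. The reflection $U(1-x)=U^*(x)$ completes the orbit to a GS with $I_{-n}=I_n$ and $\sigma_{1-n}=\sigma_n$. This proves (i).

We next divide the interval in (ii) into lower, middle and upper ranges. For $p\le p_*$ and $n\ge1$ we claim that
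$$
\begin{array}{lll}
\text{(L)}& \omega\le-\frac14: & 0.245<\beta_n<\beta_*,\\[2pt]
\text{(M)}& |\omega|\le\frac14: & |\beta_n|<0.26,\\[2pt]
\text{(U)}& \omega\ge\frac14,\ \Delta\ge8\tau: & -\frac\pi2+\frac34\Delta<\beta_n<-\omega .
\end{array}\tag{6}
$$
The upper bounds follow from $\beta_n<\alpha_{n+1}-\omega$ by backward induction. For each of the three lower bounds $b$, we have
$$
b<g(b)-\omega-\bigl(\Delta+2g(b)\bigr)\tau^2/\cos^2b .\tag{7}
$$
Indeed, in (L) and (M) the right side differs from $-\omega$ by less than $5\tau^2$. In (U), $b=-\omega-\Delta/4$, while $0<-g(b)\le\Delta/48$ and $\tau/\cos b\le1/5.9$.

Inequality (7) implies $\beta_\infty>b$. If $\beta_1$ reached $b$ at a first value of $p$, then $\beta_2>b$ there, and (3) and (5) would contradict (7). The shift property now gives (6).

In range (U) it follows that, for $n\ge1$,
$$
q_n\le\bar q=\frac1{5.9},\qquad 0<\gamma_n\le\bar\gamma=\frac4{3\Delta},\qquad \bar\gamma I_1\le\tfrac89\bar q^{\,2}<0.026 .\tag{8}
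$$
In range (M), $q_n\le1.04\tau$, $|\gamma_n|\le0.27$ and $I_0\le1.22$.

To see that the family is continuous, let $a_n=\partial\ln I_n/\partial\ln p$, so that $a_n\to2$. Differentiating (3) gives
$$
-I_n\frac{\partial\beta_n}{\partial\ln p}=\frac32\sum_{l\ge n}I_l^2a_l,\qquad a_n-a_{n-1}=3\sigma_n\sum_{l\ge n}I_l^2a_l .
$$
In (L), $\sigma_n<0$, so all $a_n$ with $n\ge0$ are positive by backward induction. In (M) and (U), the bounds above give $3\sum_{n\ge1}|\sigma_n|\sum_{l\ge n}I_l^2<0.1$. Then $|a_n-2|\le0.1\sup|a_l|$, and again $a_n>0$. Hence $c'(p)<0$ on $(0,p_*]$, and $p_*$ depends continuously on $\omega$ by the implicit function theorem.

We turn to stability. Write $\mathcal L=\mathcal L_0+\mathcal V$. Here $\mathcal L_0$ contains the transport terms, the frequency shift and the mirrors, and is skew-adjoint. The multiplication operator $\mathcal V$ is $O(|U|^2)$, hence relatively compact. Any spectrum off the imaginary axis therefore consists of eigenvalues. We must exclude modes proportional to $e^{-i\lambda t}$ with nonreal $\lambda$.

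Take any GS satisfying (3), and put
$$u=e^{-i\omega t}U(1+w_u),\quad v=e^{-i\omega t}V(1+w_v),\quad w_u=\xi+i\phi_u,\quad w_v=\eta+i\phi_v .$$
With $I=|U|^2$, the linearized equations in each cavity are
$$
\begin{aligned}
(\partial_t+\partial_x)\xi&=0,&(\partial_t+\partial_x)\phi_u&=I(\xi+2\chi\eta),\\
(\partial_t-\partial_x)\eta&=0,&(\partial_t-\partial_x)\phi_v&=I(\eta+2\chi\xi),
\end{aligned}\tag{9}
$$
where $\chi=1$. We also allow $\chi=0$, which will describe the high-frequency limit.

The matrix in (2) has determinant 1, so $I(w_u-w_v)$ is continuous at a mirror. By (2), the jumps of $w_u$ and $w_v$ equal $-i\sinh\kappa\,(w_u-w_v)_-$ times $V_-/U_+$ and $U_-/V_+$, respectively. Adding them and using (4), we find that $w_u+w_v$ jumps by $i\sigma_nI(w_u-w_v)$.

Introduce the flux $j=I(\xi-\eta)$, together with
$$f=I(\phi_u-\phi_v),\qquad a=\xi+\eta,\qquad\theta=\phi_u+\phi_v,\qquad\sigma(x)=\sum_n\sigma_n\delta(x-n).$$
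Then $j$ and $f$ are continuous, and
$$
\begin{aligned}
a_t+j_x/I&=0,& j_t/I+a_x&=-\sigma f,\\
\theta_t+f_x/I&=(1+2\chi)Ia,& f_t/I+\theta_x&=(1-2\chi)j+\sigma j .
\end{aligned}
$$
For a mode $e^{-i\lambda t}$, set $f=ih$ and eliminate $a$ and $\theta$:
$$
\begin{aligned}
(j'/I)'+\lambda^2j/I&=\lambda\sigma h,\\
(h'/I)'+\lambda^2h/I+(1+2\chi)j''/\lambda-(1-2\chi)\lambda j&=\lambda\sigma j .
\end{aligned}\tag{10}
$$

Since $\sin\lambda\ne0$, the values $j_n=j(n)$ and $h_n=h(n)$ determine the mode. For an eigenfunction, $\sum(|j_n|^2+|h_n|^2)/I_n<\infty$. We test (10) against the function equal to $\sin\lambda(1-|x-n|)/\sin\lambda$ for $|x-n|<1$ and to zero elsewhere. This yields the exact lattice system
$$
Aj+\sigma h=0,\qquad Ah+\sigma j+Nj=0 .\tag{11}
$$
Here $\sigma=\operatorname{diag}(\sigma_n)$, $A=(D\cos\lambda-T)/\sin\lambda$, and
$$
(Dj)_n=\Bigl(\frac1{I_{n-1}}+\frac1{I_n}\Bigr)j_n,\qquad (Tj)_n=\frac{j_{n-1}}{I_{n-1}}+\frac{j_{n+1}}{I_n},
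$$
$$
(Nj)_n=\frac{2(1+2S\cos\lambda)j_n-(\cos\lambda+2S)(j_{n-1}+j_{n+1})}{\sin^2\lambda},\qquad S=\chi\frac{\sin\lambda}{\lambda}.
$$
Put $C=\cosh(\operatorname{Im}\lambda)$. Since $|S|,|\cos\lambda|,|\sin\lambda|\le C$, the absolute row sums of $N$, and hence its $\ell^2$ norm, are at most $12C^2/|\sin\lambda|^2$.

The following criterion handles ranges (L) and (U). Its proof counts the zeros of a scalar Rayleigh function, in the spirit of Duffin's theory of overdamped systems [14]. Condition (13) plays the role of the Vakhitov–Kolokolov condition [15].

**Criterion.** *Suppose that the numbers $\gamma_n$ have one sign and are bounded away from zero, and that*
$$
4\sup_n\frac1{I_n^2\sigma_n\sigma_{n+1}}+12\sup_n\frac1{|\sigma_n|}<1 .\tag{12}
$$
*If the sign is positive, suppose also that, whenever $\sum|j_n|^2/I_n<\infty$,*
$$
\sum_n\frac{|a_n-a_{n-1}|^2}{\sigma_n}\ge3\sum_n|d_n|^2,\qquad d_n=j_{n+1}-j_n,\quad a_n=d_n/I_n .\tag{13}
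$$
*Then there is no nonreal eigenvalue $\lambda$, for $\chi=0$ or $1$.*

To prove this, let $(j,h)$ be a nonzero solution of (11) with nonreal $\lambda$. Then $j\neq0$. Let $s=\operatorname{sgn}\sigma_n$, keep $j$ fixed, and define
$$
\Phi(z)=\sum_n\frac{(A(z)j)_n\,(A(z)j^*)_n}{|\sigma_n|}-\sum_n|\sigma_n||j_n|^2-s\sum_nj_n^*\,(N(z)j)_n .
$$
This function is meromorphic and real on the real axis. Eliminating $h$ from (11) gives $\Phi(\lambda)=0$, so also $\Phi(\lambda^*)=0$. Choose $l\in\mathbb Z$ so that both zeros lie in the strip $|\operatorname{Re}z-l\pi|\le\pi/2$.

On the sides of this strip, $\cos z$ is imaginary and $\sin z=\pm\cosh(\operatorname{Im}z)$. Hence, by (12),
$$
\operatorname{Re}\Phi\le\sum_n\frac{|(Tj)_n|^2}{|\sigma_n|}-\sum_n|\sigma_n||j_n|^2+12\sum_n|j_n|^2<0 .
$$
As $|\operatorname{Im}z|\to\infty$, we have $A\to\mp iD$ and $N\to0$, so $\Phi$ has a negative limit. By the argument principle, $\Phi$ has as many zeros as poles in the strip. Its only possible pole is at $l\pi$, of order at most two. The pole is therefore exactly double, and $\lambda,\lambda^*$ are the only zeros.

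The coefficient of $(z-l\pi)^{-2}$ is
$$
\sum_n\frac{|a_n-a_{n-1}|^2}{|\sigma_n|}-s\,\bigl(1+2S(l\pi)\bigr)\sum_n|d_n|^2,
$$
with $a_n,d_n$ formed from the sequence $(-1)^{ln}j_n$. As $S(l\pi)$ is $0$ or $1$, this coefficient is nonnegative. That is immediate for $s=-1$ and follows from (13) for $s=1$. The pole is double, so the coefficient is positive, and $\Phi\to+\infty$ at $l\pi$ along the real axis. Since $\Phi(l\pi\pm\pi/2)<0$, there are real zeros as well. This contradiction proves the criterion.

In ranges (L) and (U), Eqs. (4) and (6) show that $\sigma_n$ is negative and positive, respectively, with $|\sigma_n|r_{n-1}r_n\ge0.24/\tau$. The GS is single-humped, so $r_{n-1}r_{n+1}/r_n^2\le1/\tau$. Also $I_n<2\pi/3$. The two suprema in (12) are thus below $18\tau$ and $9\tau$, and (12) holds because $180\tau<1$. This settles range (L), all the way to the lower edge.

In range (U) we must also check (13). Let $Q$ be its left side, and put
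$$K=\sum_n|d_n|^2/I_n,\qquad J=\sum_n|j_n|^2/\min(I_{n-1},I_n).$$
For $n\ge1$ we have $j_n=-\sum_{l\ge n}d_l$, so (8) gives
$$|j_n|/r_n\le\sum_{l\ge n}\bar q^{\,l-n}|d_l|/r_l .$$
The mirror-image bound holds for $n\le0$. Young's inequality then gives $K\ge(1-\bar q)^2J$. Summation by parts and the Cauchy–Schwarz inequality give
$$K=\sum_n(a_{n-1}-a_n)j_n^*\le(Q\bar\gamma J)^{1/2}.$$
Hence $Q\ge(1-\bar q)^4J/\bar\gamma$. On the other hand, $3\sum|d_n|^2\le12\sum|j_n|^2\le12I_1J$. By (8), $12\bar\gamma I_1<0.32<(1-\bar q)^4$, and (13) follows.

Range (M) needs a different argument. It contains frequencies at which the two branches of continuous spectrum overlap, and $\sigma_n$ need not have one sign. Here we write $q,\gamma$ for $q(\beta_\infty),\gamma(\beta_\infty)$ and put $\bar q=1.04\tau$, so that $\tau\le q\le\bar q$. By (3),
$$|\beta_n-\beta_\infty|\le\bar q^{\,2}|\beta_{n+1}-\beta_\infty|+\tfrac32I_n .$$
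For $n\ge1$ we obtain successively
$$
I_n\le1.22\,\bar q^{\,2n},\quad|\beta_n-\beta_\infty|\le1.84\,\bar q^{\,2n},\quad|\gamma_n-\gamma|\le2\bar q^{\,2n},\quad|q_n^2-q^2|\le\bar q^{\,2n+2}.\tag{14}
$$

Splitting a mode into even and odd parts, we may assume $(j_0,h_0)=\pm(j_1,h_1)$. Put $\hat\jmath_n=j_n/q^n$ and $\hat h_n=h_n/q^n$. These sequences are square summable for $n\ge1$, and $\|\cdot\|$ will denote the supremum over $n\ge1$. Multiplying row $n$ of (11) by $I_nq^{-n}\sin\lambda$ gives
$$
(\hat A\hat\jmath)_n=-\gamma_n\sin\lambda\,\hat h_n,\qquad(\hat A\hat h)_n=-\gamma_n\sin\lambda\,\hat\jmath_n-G_n,\tag{15}
$$
where $G_n=I_nq^{-n}\sin\lambda\,(Nj)_n$ and
$$
(\hat Ay)_n=(1+q_n^2)\cos\lambda\,y_n-qy_{n+1}-(q_n^2/q)y_{n-1},\qquad y_0=\pm qy_1 .
$$
The row-sum bound on $N$ and (14) imply
$$
\sum_{n\ge1}n|G_n|\le15\,\bar q^{\,2}C^2\|\hat\jmath\|/|\sin\lambda| .\tag{16}
$$

Suppose first that $C^2>2|\sin\lambda|^2$. This forces $|\sin\lambda|<1$, $C^2<2$ and $|\cos\lambda|^2>1/2$. Hence $\|\hat Ay\|\ge0.7\|y\|$, and (15) and (16) give
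$$
0.7\|\hat\jmath\|\le0.27|\sin\lambda|\,\|\hat h\|,\qquad0.7|\sin\lambda|\,\|\hat h\|\le0.28\|\hat\jmath\| .
$$
The mode therefore vanishes.

Suppose next that $C^2\le2|\sin\lambda|^2$. Let $y^\pm=\hat h\pm\hat\jmath$ and $M=\max_\pm\|y^\pm\|$. In (15), move the deviations from constant coefficients, and the boundary term, to the right side. The result is
$$
Z_\pm y^\pm_n-q\,(y^\pm_{n+1}+y^\pm_{n-1})=F^\pm_n,\qquad Z_\pm=(1+q^2)\cos\lambda\pm\gamma\sin\lambda,
$$
now with $y_0^\pm=0$. In $\sum n|F^\pm_n|$, the term $G_n$ contributes at most $21.3\,C\bar q^{\,2}M$ by (16). The remaining terms contribute at most $3.1\,C\bar q^{\,2}M$ by (14). So the sum is at most $25\,C\bar q^{\,2}M$.

Each $Z=Z_\pm$ has the form $R\cos(\lambda\mp\varphi)$, with $R\ge1$ and $\varphi$ real. Thus $C\le1+|Z|$, and $Z\notin[-2q,2q]$ because $\lambda$ is nonreal. Write $Z=q(\zeta+1/\zeta)$ with $|\zeta|<1$. The Green function on the half-line is
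$$
q^{-1}\zeta^{|n-l|+1}\left(1+\zeta^2+\dots+\zeta^{2\min(n,l)-2}\right),
$$
whose modulus is at most $l|\zeta|/q$. Since $|Z\zeta|\le2q$, we obtain
$$
M\le25\,\bar q^{\,2}(1/q+2)M\le0.06\,M .
$$
Again the mode vanishes. Nonreal eigenvalues are now excluded on the whole interval in (ii), for both values of $\chi$.

Along this family, $E=2\sum I_n$ is continuous. By (5) and (8), $E<12\tau$ at $\Delta=8\tau$. Near the lower edge, $E>2I_0=\frac43(\Delta+2\alpha_1)>4$. For (iii) it therefore remains to treat $E\le0.1$. We do so by constrained minimization, following Weinstein's approach to lattice ground states [16].

Given $I_\pm\ge0$, not both zero, define $\beta\in[-\pi/2,0]$ by $q(\beta)^2=I_+/I_-$. If this ratio is below $\tau^2$, take $\beta=0$. If it is above $\tau^{-2}$, take $\beta=-\pi/2$. Put $\alpha=g(\beta)$ and
$$
B(I_-,I_+)=(\alpha+\alpha_*)I_--(\beta+\beta_*)I_+,\qquad B(0,0)=0 .
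$$
Because $g'=q^2$, the partial derivatives of $B$ are $\alpha+\alpha_*$ and $-\beta-\beta_*$. Thus $B$ is Lipschitz, convex and homogeneous of degree one. It is nonnegative and vanishes quadratically at $I_+=I_-$.

Let $e(P)$ be the infimum of
$$
\mathcal H=\sum_nB(I_{n-1},I_n)-\frac34\sum_nI_n^2\qquad\text{over}\quad I_n\ge0,\quad\sum_nI_n=P=E/2\le\frac1{20}.
$$
Wide profiles $I_n\propto e^{-\delta|n|}$ make the first sum $O(\delta^2)$ and the second of order $\delta$, so $e(P)<0$. Scaling and $B\ge0$ give $e(P')\ge(P'/P)^2e(P)$ for $P'\le P$.

Along a minimizing sequence, $\sup_nI_n$ stays away from zero. After translations, a subsequence converges pointwise to a limit with sum $P'\in(0,P]$. Cutting the sequence at distant sites gives
$$
e(P)\ge\mathcal H(\text{limit})+e(P-P')\ge\left[(P'/P)^2+(1-P'/P)^2\right]e(P).
$$
Hence $P'=P$, and the limit is a minimizer.

Call its Lagrange multiplier $\omega-\omega_*$. Wherever $I_n>0$, the Euler–Lagrange equation is the last equation in (3). Multiplying it by $I_n$ and summing gives
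$$(\omega-\omega_*)P=\sum_n B(I_{n-1},I_n)-\tfrac32\sum_n I_n^2,$$
so $-\frac32P\le\omega-\omega_*<0$. No cavity is empty. Otherwise, filling an empty cavity next to an occupied one would change $\mathcal H$ at a rate of at most $\alpha_*-\beta_*=-\omega_*$, which is below the multiplier.

The Euler–Lagrange equation now gives $\beta_n\le-\omega$ and $\alpha_n\ge\omega-\pi/2$. Every ratio $I_n/I_{n-1}$ thus lies strictly between $\tau^2$ and $\tau^{-2}$, and all of Eqs. (3) hold. The minimizer is therefore a GS in gap $0$, with $0<\cos\omega\le0.08$.

Since $\omega-\pi\le\alpha_n+\beta_n\le-\omega$, Eq. (4) gives $\sigma_nr_{n-1}r_n\ge0.99/\tau$. Moreover, $1/q_n\le0.081/\tau$ and $q_{n+1}\le1/\tau$. The left side of (12) is then below $0.34$.

Finally, vary the minimizer by $\delta I_n=d_n=I_na_n$, with $j$ real and finitely supported. This preserves $P$. Using $a_n-a_{n-1}=-2\gamma_n\,\delta\beta_n$, we find the second variation
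$$
\delta^2\mathcal H=\frac12\sum_n\frac{(a_n-a_{n-1})^2}{\sigma_n}-\frac32\sum_nd_n^2\ge0 .
$$
By density this is (13). The criterion excludes nonreal eigenvalues for these GSs too.

It remains to bound $e^{t\mathcal L}$, since the absence of eigenvalues does not by itself exclude exponential growth in a hyperbolic system. We use the Gearhart–Prüss theorem [17]: on a Hilbert space, if the resolvent of the generator of a $C_0$-semigroup is uniformly bounded on the half-plane with real part greater than $\nu$, then the semigroup is $O(e^{\nu t})$.

Suppose this bound fails for some $\nu>0$. There are then unit vectors $w_l$ with $(\mathcal L+i\lambda_l)w_l\to0$, where $|\operatorname{Re}\lambda_l|\to\infty$ and $\nu\le\operatorname{Im}\lambda_l\le\|\mathcal V\|+1$. Skew-adjointness of $\mathcal L_0$ gives $\|\mathcal Vw_l\|\ge\nu-o(1)$. So the $w_l$ keep a nonzero part of their norm in a fixed bounded interval.

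In cavity $n$, remove the factor $e^{i\lambda_l(x-n)}$ from $(\xi,\phi_u)$ and the factor $e^{-i\lambda_l(x-n)}$ from $(\eta,\phi_v)$. By (9), the remaining envelopes are bounded in $H^1(n,n+1)$. Along a subsequence they converge uniformly in each cavity, and $e^{i\lambda_l}\to e^{i\lambda_0}$ with $\operatorname{Im}\lambda_0\ge\nu$.

The terms containing $\chi$ carry the factors $e^{\mp2i\lambda_l(x-n)}$ and tend weakly to zero. The mirror conditions pass to the limit. Restoring the factors $e^{\pm i\lambda_0(x-n)}$ then produces a nonzero $L^2$ eigenfunction for $\chi=0$ at the nonreal point $\lambda_0$. We have excluded such eigenfunctions, so the theorem is proved.

In conclusion, a strongly sampled grating supports stable GSs in each of its infinitely many gaps. Ref. [5] reported stable families numerically for the first side gaps of a harmonic superlattice. For the sampled profile, stability is proved in gaps of every order and either sign, and also in the lower half of the central gap. It excludes exponential growth at any rate, including rates too small for a simulation to detect.

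The result has three limitations. It concerns infinitely short segments, and makes no claim for the harmonic profile or for segments of finite length. It establishes linear, not nonlinear, stability. Finally, in the top $0.4\%$ of each gap, stability is proved only for the minimizers. These realize every small energy, but we have not shown that they realize every frequency there, or that they coincide with the symmetric solitons of (i).

**References**

[1] A. B. Aceves and S. Wabnitz, Phys. Lett. A **141** (1989) 37; D. N. Christodoulides and R. I. Joseph, Phys. Rev. Lett. **62** (1989) 1746.

[2] B. J. Eggleton, R. E. Slusher, C. M. de Sterke, P. A. Krug and J. E. Sipe, Phys. Rev. Lett. **76** (1996) 1627.

[3] I. V. Barashenkov, D. E. Pelinovsky and E. V. Zemlyanaya, Phys. Rev. Lett. **80** (1998) 5117.

[4] B. J. Eggleton, P. A. Krug, L. Poladian and F. Ouellette, Electron. Lett. **30** (1994) 1620; N. G. R. Broderick and C. M. de Sterke, Phys. Rev. E **55** (1997) 3634.

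[5] K. Yagasaki, I. M. Merhasin, B. A. Malomed, T. Wagenknecht and A. R. Champneys, Europhys. Lett. **74** (2006) 1006.

[6] B. A. Malomed, T. Wagenknecht and K. Yagasaki, *Families of solitons in Bragg supergratings*, arXiv:1202.6507.

[7] T. Mayteevarunyoo and B. A. Malomed, *Gap solitons in grating superstructures*, arXiv:0805.1825.

[8] D. E. Pelinovsky, A. A. Sukhorukov and Yu. S. Kivshar, Phys. Rev. E **70** (2004) 036618.

[9] D. E. Pelinovsky and Y. Shimabukuro, Lett. Math. Phys. **104** (2014) 21.

[10] N. Boussaïd and A. Comech, J. Funct. Anal. **277** (2019) 108289; M. Maeda, *Asymptotic stability of small bound state of nonlinear quantum walks*, arXiv:2112.01004.

[11] L. A. Jacobs, A. Khare and F. Cooper, *Stability of solitary waves in the generalized massive Thirring model*, arXiv:2612.03044.

[12] K. Levy and B. A. Malomed, J. Opt. Soc. Am. B **25** (2008) 302.

[13] R. S. MacKay and S. Aubry, Nonlinearity **7** (1994) 1623.

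[14] R. J. Duffin, J. Rational Mech. Anal. **4** (1955) 221.

[15] N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16** (1973) 783.

[16] M. I. Weinstein, Nonlinearity **12** (1999) 673.

[17] L. Gearhart, Trans. Amer. Math. Soc. **236** (1978) 385; J. Prüss, Trans. Amer. Math. Soc. **284** (1984) 847.
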